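\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\fR}{\mathfrak R}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[The sharp Noether bound in relatively free algebras]
{The sharp Noether bound for invariants\\ in relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10; 13A50; 16W22; 11B75.}

\keywords{relatively free associative algebras, noncommutative invariant theory,
Noether bound, Lie nilpotency, zero-sum sequences.}

\begin{abstract}
Over a field of characteristic 0, every weakly noetherian variety of unitary associative algebras
satisfies an identity $[x_0,\ldots,x_p][y_0,\ldots,y_q]=0$.
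We prove that the invariants of a nontrivial finite group $G$ in the relatively free algebras of such a variety
are generated in degree at most $2|G|+p+q-3$.
For Lie nilpotent varieties of class $p$ the bound is $|G|+p-1$.
Both bounds are attained for all $p,q$ and all cyclic groups.
The earlier general bound, due to Domokos and Drensky, is at least quadratic in the Noether number $\beta(G)$.
We also give bounds linear in $\beta(G)$, and show that $|G|$ cannot be replaced by $\beta(G)$
in the sharp bounds, even at the cost of an additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic 0. All algebras are associative $K$-algebras with 1,
the letter $G$ denotes a nontrivial finite group, and $G$-modules are finite dimensional.
A $G$-module $V$ generates the free algebra $K\langle V\rangle$, the polynomial algebra $K[V]$,
and, for each nontrivial variety of algebras $\fR$, the relatively free algebra $F(\fR,V)$.
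The group acts on these algebras by graded automorphisms.
Let $\beta(G,\fR,V)$ be the least $m$ such that the algebra of invariants $F(\fR,V)^G$
is generated in degree at most $m$, and put
\[
\beta(G,\fR)=\sup_V\beta(G,\fR,V).
\]
For the variety of commutative algebras this is the {\it Noether number} $\beta(G)$,
and the model for our results is the following theorem.

\begin{theorem}[Emmy Noether \cite{N}]
We have $\beta(G)\le |G|$. Equality holds if $G$ is cyclic.
\end{theorem}

A variety is {\it weakly noetherian} if the two-sided ideals of each of its finitely generated algebras
satisfy the ascending chain condition. By a theorem of Kharchenko \cite{Kh}, these are exactly the varieties
for which all the algebras $F(\fR,V)^G$ are finitely generated.
Domokos and Drensky \cite{DD1} proved that $\beta(G,\fR)$ is then finite.
For a noncommutative variety their bound is
\begin{equation}\label{eq:old}
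\beta(G,\fR)\le(\nu(n)-1)\,\nu(2\beta(G)\ell)-1.
\end{equation}
Here $n$ is determined by the degree of a certain identity of $\fR$, and
$\ell$ is the nilpotency index of the commutator ideal in the relatively free algebra of rank $|G|$.
The number $\nu(k)$ is the Nagata-Higman number, which is at least $k(k+1)/2$ by \cite{Ku}.
Thus the right hand side of \eqref{eq:old} is at least quadratic in $\beta(G)$.
The same paper gives a bound quadratic in $|G|$ for abelian groups,
and a bound of the form $3\beta(G)+c(\fR,\dim V)$ for a single module $V$.

For $p,q\ge1$ let $\fN_p$ and $\fN_{p,q}$ be the varieties defined by
\[
[x_0,\ldots,x_p]=0\qquad\text{and}\qquad [x_0,\ldots,x_p][y_0,\ldots,y_q]=0,
\]
respectively, where the commutators are left normed.
The subvarieties of the $\fN_p$ are the {\it Lie nilpotent} varieties.
For them Domokos and Drensky \cite{DD2} later obtained
\begin{equation}\label{eq:old2}
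\beta(G,\fN_p)\le p\,\beta(G).
\end{equation}
In a related direction, Gandini \cite{G} proved that Noether's bound holds in exterior algebras.

The subvarieties of the $\fN_{p,q}$ are exactly the weakly noetherian varieties (Theorem~\ref{thm:weak}).
So the problem of bounding $\beta(G,\fR)$, posed in \cite[Question 1.2]{DD1}, has the following sharp form.

\begin{question}\label{question}
Let $\fR\subseteq\fN_{p,q}$.
\begin{enumerate}
\item What is the best upper bound for $\beta(G,\fR)$ in terms of $|G|$, $p$, and $q$?
\item Does it remain valid with $\beta(G)$ in place of $|G|$, up to a summand depending only on $\fR$?
\end{enumerate}
\end{question}

We answer both parts. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:new}
\beta(G,\fN_{p,q})\le 2|G|+p+q-3,\qquad \beta(G,\fN_p)\le |G|+p-1,
\end{equation}
and by Theorem~\ref{thm:lower} these are equalities for every cyclic group and all $p,q$.
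For $p=1$ the second inequality is Noether's bound. Theorem~\ref{thm:main} also gives
\begin{equation}\label{eq:new2}
\beta(G,\fN_{p,q})\le 4\beta(G)+p+q-7,\qquad \beta(G,\fN_p)\le 2\beta(G)+p-3.
\end{equation}
The second of these is smaller than \eqref{eq:old2} for all $G$ and all $p\ge2$.
The first involves other invariants of the variety than \eqref{eq:old}, and we do not estimate $p,q$ in terms of $n$ and $\ell$.
For each fixed variety it replaces quadratic growth in $\beta(G)$ by linear growth, which is the correct order.
In fact, for every weakly noetherian $\fR$ the maximum of $\beta(G,\fR)$ over the groups of order $n$ is
$n+O(1)$ if $\fR$ is Lie nilpotent, and $2n+O(1)$ otherwise (Corollary~\ref{cor:growth}).

The answer to Question~\ref{question} (2) is positive for varieties with nilpotent commutator ideal,
but negative in general. Theorem~\ref{thm:example} exhibits abelian groups with arbitrarily large $\beta(G)$ and
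$\beta(G,\fN_2)\ge\frac65\beta(G)$.

Section~\ref{sec:aux} contains the tools. These are the results of Bapat and Jordan on products of commutators,
the description by Cziszter and Domokos of the groups with large Noether number,
and the theorem of Savchev, Chen, and Yuan on long zero-sum free sequences.
It ends with a lemma reducing the upper bounds to a statement about one-sided ideals in Lie nilpotent algebras.
In Section~\ref{sec:main} we prove this statement (Proposition~\ref{prop:key}),
deduce the upper bounds, and then construct the examples.


\section{Auxiliaries}\label{sec:aux}

Extending the base field does not change $\beta(G,\fR,V)$.
Moreover, this number does not decrease when we enlarge $\fR$ or add a direct summand to $V$,
since equivariant surjections are surjective on invariants.
Every $G$-module is a direct summand of a sum of copies of the regular module,
so $\beta(G,\fR)$ is also unchanged by field extensions. From now on $K$ is algebraically closed.

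We write $T=K\langle V\rangle$. Its homogeneous component of degree $N$ is $T_N$,
and a subscript $+$ denotes the part of positive degree of a graded algebra. Put
\[
L_1=T,\qquad L_{j+1}=[L_j,T],\qquad M_j=TL_jT.
\]
Then $[L_i,L_j]\subseteq L_{i+j}$, and the identity $awb=abw-a[b,w]$ shows that
\[
F(\fN_p,V)=T/M_{p+1},\qquad F(\fN_{p,q},V)=T/M_{p+1}M_{q+1}.
\]

The following characterization rests on the work of Anan'in \cite{A} and Kemer \cite{K}.
It is the equivalence of (iii) and (xi) in \cite[Theorem 2.1]{DD1},
with 1 substituted for the variables between the two commutators.

\begin{theorem}\label{thm:weak}
A variety is weakly noetherian if and only if it is contained in $\fN_{p,q}$ for some $p,q\ge1$.
\end{theorem}

Latyshev \cite{La} and Gupta and Levin \cite{GL} proved that $M_iM_j\subseteq M_{i+j-2}$ for $i,j\ge2$.
We need the following refinement.

\begin{theorem}[Bapat and Jordan {\cite[Theorem 1.3, Corollary 1.4]{BJ}}]\label{thm:BJ}
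If $i$ is odd, then for all $j$
\[
[M_i,L_j]\subseteq L_{i+j},\qquad M_iM_j+M_jM_i\subseteq M_{i+j-1}.
\]
\end{theorem}

Let $e(j)$ be the largest even integer smaller than $j$.

\begin{corollary}\label{cor:product}
Let $j_1,\ldots,j_s\ge1$ and $e=e(j_1)+\cdots+e(j_s)$. Then $M_{j_1}\cdots M_{j_s}\subseteq M_{e+1}$.
If at least one $j_i$ is even, then $M_{j_1}\cdots M_{j_s}\subseteq M_{e+2}$.
\end{corollary}

\begin{proof}
We have $M_j\subseteq M_{e(j)+1}$, and $e(j)+1$ is odd. If $j$ is even, then $M_j=M_{e(j)+2}$.
Use the latter for at most one factor and the former for all others, and apply Theorem~\ref{thm:BJ} repeatedly.
\end{proof}

The next lemma extends a familiar identity of the Grassmann algebra.
Relations of this type already appear in \cite{La, GL}.

\begin{lemma}\label{lem:switch}
Let $a\in L_{i_1}$, $b\in L_{i_2}$, $c\in L_{i_3}$, $d\in L_{i_4}$, where all four indices are odd, and let $l$ be their sum. Then
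\[
[a,b][c,d]+[a,c][b,d]\in M_{l-1}.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule this element equals
\[
b[c,a,d]+[b,a,d]c-[bc,a,d]+[[a,c],[b,d]].
\]
The first two terms lie in $M_{l-1}$ by Theorem~\ref{thm:BJ}, and the last one lies in $L_l$.
The same theorem gives $bc\in M_{i_2+i_3-1}$. This index is odd,
so $[bc,a]\in L_{i_1+i_2+i_3-1}$ and $[bc,a,d]\in L_{l-1}$.
\end{proof}

Note that $e(l-1)=e(i_1+i_2)+e(i_3+i_4)+2$.
Hence replacing two factors $[a,b][c,d]$ of a product by the element in Lemma~\ref{lem:switch}
increases the number $e$ of Corollary~\ref{cor:product} by 2.

We turn to commutative invariants. Recall that the {\it dicyclic} groups are the groups
$\langle a,b\mid a^{2m}=1,\ b^2=a^m,\ b^{-1}ab=a^{-1}\rangle$, $m\ge2$. Each of them has exactly one involution.

\begin{theorem}[Cziszter and Domokos]\label{thm:CD}
\leavevmode
\begin{itemize}
\item[(i)] For every $G$-module $W$ we have $K[W]_+^{\beta(G)}\subseteq K[W]_+^GK[W]$.
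\item[(ii)] If $G$ is neither cyclic nor dicyclic, then $\beta(G)\le\frac12|G|+1$.
If $G$ is dicyclic, then $\beta(G)=\frac12|G|+2$.
\end{itemize}
\end{theorem}

Part (i) comes from \cite[Lemma 3.1]{CD1}; see also \cite[Section 2]{DD1}.
For noncyclic groups with a cyclic subgroup of index two, part (ii) is contained in \cite[Theorem 10.3]{CD3}.
By \cite[Theorem 1.1]{CD2} the remaining noncyclic groups satisfy $\beta(G)<\frac12|G|$, except for
$\ZZ_3^2$, $\ZZ_2^3$, $A_4$, and the binary tetrahedral group.
Their Noether numbers are $5$, $4$, $6$, and $12$; see \cite{CD2, CDS}.

\begin{corollary}\label{cor:multilinear}
Let $W_1,\ldots,W_s$ be $G$-modules, where $s\ge\beta(G)$. Then $W_1\otimes\cdots\otimes W_s$ is the sum of its subspaces
\[
\Big(\bigotimes_{i\in J}W_i\Big)^G\otimes\bigotimes_{i\notin J}W_i,\qquad \emptyset\ne J\subseteq\{1,\ldots,s\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:CD} (i) to $W_1\oplus\cdots\oplus W_s$ and take the component of multidegree $(1,\ldots,1)$.
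\end{proof}

A sequence over $\ZZ_n=\ZZ/n\ZZ$ is {\it zero-sum free} if none of its nonempty subsequences has sum 0.

\begin{theorem}[Savchev and Chen \cite{SC}, Yuan \cite{Y}]\label{thm:SC}
Every zero-sum free sequence over $\ZZ_n$ of length greater than $n/2$ is carried by an automorphism of $\ZZ_n$
to a sequence represented by positive integers with sum less than $n$.
\end{theorem}

We use it together with an elementary lemma, whose first part is well known.
The empty sum counts as a subsum.

\begin{lemma}\label{lem:subsums}
Let $b_1,\ldots,b_m$ be positive integers with sum $\tau$, where $m\ge0$.
\begin{itemize}
\item[(i)] If $\tau<2m$, then every integer between $0$ and $\tau$ is a subsum of $b_1,\ldots,b_m$.
\item[(ii)] If $\tau\le n-3\le 2m$ and $t\in\ZZ_n$, $t\ne1$, then the sequence
$t,2-t,b_1,\ldots,b_m$ over $\ZZ_n$ is not zero-sum free.
\end{itemize}
\end{lemma}

\begin{proof}
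Assume $b_1\le\cdots\le b_m$, and let $\varepsilon\in\{1,2\}$ satisfy $\tau\le 2m-2+\varepsilon$.
Then $b_i\le\varepsilon+b_1+\cdots+b_{i-1}$ for all $i$. Indeed, otherwise $b_i\ge i+\varepsilon$, and
\[
\tau\ge(i-1)+(i+\varepsilon)+2(m-i)=2m-1+\varepsilon.
\]
Adjoining the $b_i$ one at a time, we see that consecutive subsums differ by at most $\varepsilon$.
For $\varepsilon=1$ this is (i).

For (ii) let $x,x'\in\{0,\ldots,n-1\}$ represent $-t$ and $t-2$.
Neither equals $n-1$, so $x+x'=n-2$. It suffices to show that one of them is a subsum.
If $\tau<2m$, this follows from (i), because $\min\{x,x'\}\le\lfloor(n-2)/2\rfloor\le m\le\tau$.
Otherwise $\tau=2m=n-3$ and $x+x'=\tau+1$. We may assume that $x,x'\ge1$.
By the case $\varepsilon=2$, either $x$ or $x-1$ is a subsum, and the subsum complementary to $x-1$ is $x'$.
\end{proof}

Finally we connect generators of invariants with one-sided ideals.

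\begin{lemma}\label{lem:reduction}
Let $I,J\subseteq T_+$ be homogeneous $G$-stable ideals of $T$, and let $k,k'\ge1$.
\begin{itemize}
\item[(i)] If $T_k\subseteq T_+^GT+I$, then $(T/I)^G$ is generated in degree at most $k$.
\item[(ii)] If in addition $T_{k'}\subseteq TT_+^G+J$, then $(T/IJ)^G$ is generated in degree at most $k+k'-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $N>k$ we have $T_N=T_kT_{N-k}\subseteq T_+^GT_++I$. For $N\ge k+k'$ we have
\[
T_N\subseteq(T_+^GT+I)(TT_+^G+J)\subseteq T_+^GT_++T_+T_+^G+IJ.
\]
Averaging over $G$ is a homomorphism of $T^G$-bimodules which preserves $I$ and $IJ$.
It turns these inclusions into $T_N^G\subseteq(T_+^G)^2+I$ and $T_N^G\subseteq(T_+^G)^2+IJ$, respectively.
\end{proof}


\section{The main results}\label{sec:main}

We put $H=T_+^GT$, and denote by $\cL=\bigoplus_{j\ge1}\cL_j$ the Lie subalgebra of $T$ generated by $V$.
Its homogeneous components are $G$-modules, $\cL_1=V$, and $\cL_j=[\cL_{j-1},V]\subseteq L_j$.
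As in \cite{DD2}, we use that elements of $\cL$ commute modulo shorter products of elements of $\cL$.

\begin{proposition}\label{prop:key}
Let $p\ge1$ and $\ell\ge2$.
\begin{itemize}
\item[(i)] If $N\ge2\beta(G)+p-3$, then $T_N\subseteq H+M_{p+1}$.
\item[(ii)] If $N\ge\beta(G)+\ell+p-3$, then $T_N\subseteq H+M_{p+1}+M_2^{\ell}$.
\item[(iii)] If $N\ge|G|+p-1$, then $T_N\subseteq H+M_{p+1}$.
\end{itemize}
The same inclusions hold with $TT_+^G$ in place of $H$.
\end{proposition}

\begin{proof}
The last assertion follows from the others by reversing all words.
Let $N\ge1$, and suppose that $\varphi$ is a nonzero linear form on $T$
which vanishes on $H+M_{p+1}$ and on all homogeneous components except $T_N$.
In (ii) we assume that it also vanishes on $M_2^\ell$.
We have to show that $N$ is smaller than the stated bound.

Let $s$ be the least integer such that $\varphi$ is nonzero on some product of $s$ elements of $\cL$.
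Interchanging two adjacent factors changes such a product by a product of $s-1$ elements of $\cL$. Hence
\begin{equation}\label{eq:symmetric}
\varphi(c_1\cdots c_s)\text{ is a symmetric function of }c_1,\ldots,c_s\in\cL.
\end{equation}
Choose $l_1,\ldots,l_s$ with $\varphi(\cL_{l_1}\cdots\cL_{l_s})\ne0$,
numbered so that $l_1,\ldots,l_r$ are even and the others are odd. Put $e=e(l_1)+\cdots+e(l_s)$. Then
\[
N=s+r+e.
\]

{\it Step 1: proof of {\rm (i)} and {\rm (ii)}.}
View $\varphi$ as a nonzero linear form on $\cL_{l_1}\otimes\cdots\otimes\cL_{l_s}$.
It vanishes on each of the subspaces in Corollary~\ref{cor:multilinear}:
by \eqref{eq:symmetric} we may move the factors indexed by $J$ to the front, and then the product lies in $H$.
Consequently
\begin{equation}\label{eq:s}
r\le s\le\beta(G)-1.
\end{equation}
Since $\varphi(M_{p+1})=0$, Corollary~\ref{cor:product} gives
\begin{equation}\label{eq:e}
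e\le p-1,\qquad\text{and}\qquad e\le p-2\ \text{ if }r\ge1.
\end{equation}
Thus $N\le\beta(G)+p-2$ if $r=0$, and $N\le\beta(G)+r+p-3$ if $r\ge1$.
As $\beta(G)\ge2$, in both cases $N\le2\beta(G)+p-4$. This proves (i).
In (ii) we have $r\le\ell-1$, because $\cL_{l_1}\cdots\cL_{l_s}\subseteq M_2^r$.
So $N\le\beta(G)+\ell+p-4$, as required.

{\it Step 2: reduction of {\rm (iii)} to cyclic and dicyclic groups.}
Suppose that $N\ge|G|+p-1$, and put $k=p-e$. Then $k\ge1$ and $s+r\ge|G|+k-1$.
Since $s\le|G|-1$ by \eqref{eq:s}, we get $r\ge k$. In particular $r\ge1$, so $k\ge2$ by \eqref{eq:e}.
Altogether,
\begin{equation}\label{eq:k}
2\le k\le r\le s,\qquad 2s\ge s+r\ge|G|+k-1,\qquad p+1=e+k+1.
\end{equation}
Together with \eqref{eq:s} this gives $2\beta(G)\ge|G|+3$.
By Theorem~\ref{thm:CD} (ii), $G$ is cyclic or dicyclic.

{\it Step 3: dicyclic groups.}
Here $2s\le|G|+2$, so $k\in\{2,3\}$.
Take $c_i\in\cL_{l_i}$ for $i>r$, and homogeneous elements $w_1,\ldots,w_{2r}\in\cL$
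of odd degrees with sum $l_1+\cdots+l_r$. Put
\[
\Psi(w_1,\ldots,w_{2r},c_{r+1},\ldots,c_s)=\varphi([w_1,w_2]\cdots[w_{2r-1},w_{2r}]c_{r+1}\cdots c_s).
\]
For every such product the number defined in Corollary~\ref{cor:product} equals $N-s-r=e$.

We claim that $\Psi$ is skew-symmetric in $w_1,\ldots,w_{2r}$.
It clearly changes sign when $w_{2i-1}$ and $w_{2i}$ are interchanged.
If we interchange $w_{2i}$ and $w_{2i+1}$ and add the two products, then two commutators are replaced by
the element in Lemma~\ref{lem:switch}. By Corollary~\ref{cor:product} the sum lies in $M_{e+3}$, and even in $M_{e+4}$ if $r\ge3$.
Since $r\ge k$ and $k\le3$, it lies in $M_{p+1}$. This proves the claim.

Now $\Psi$ defines a nonzero linear form on the tensor product
\[
(\cL_{l_1-1}\otimes V)\otimes\cdots\otimes(\cL_{l_r-1}\otimes V)\otimes\cL_{l_{r+1}}\otimes\cdots\otimes\cL_{l_s}
\]
of $s+r$ modules. Make them modules over $\widetilde G=G\times\ZZ_2$ by letting the generator of $\ZZ_2$
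act by $-1$ on the first $2r$ of them and trivially on the others.
The group $\widetilde G$ has more than one involution, so it is neither cyclic nor dicyclic.
By Theorem~\ref{thm:CD} (ii) and \eqref{eq:k} we have $\beta(\widetilde G)\le|G|+1\le s+r$.
Hence Corollary~\ref{cor:multilinear} applies to $\widetilde G$.

If the subspace belonging to $J$ is nonzero, then $J$ contains an even number of the first $2r$ indices.
By skew-symmetry we may pair the corresponding arguments with each other.
By \eqref{eq:symmetric} we may then move all factors coming from $J$ to the front, obtaining an element of $H$.
So $\Psi$ vanishes on all these subspaces, a contradiction.

{\it Step 4: cyclic groups.}
Let $|G|=n$. We identify the character group of $G$ with $\ZZ_n$ and call the character of an eigenvector its {\it weight}.
Choose eigenvectors $c_i\in\cL_{l_i}$ with $\varphi(c_1\cdots c_s)\ne0$, such that for $i\le r$ we have
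$c_i=[u_i,v_i]$ with eigenvectors $u_i,v_i\in\cL$ of odd degree.
If $\varphi$ is nonzero on any product of $s$ eigenvectors from $\cL$, then their weights form a zero-sum free sequence,
by \eqref{eq:symmetric} and $\varphi(H)=0$.
Since $s>n/2$ by \eqref{eq:k}, Theorem~\ref{thm:SC} allows us to choose the identification so that the weights of
$c_1,\ldots,c_s$ are positive integers $a_1,\ldots,a_s$ with
\[
a_1+\cdots+a_s\le n-1.
\]
If exactly $r_1$ of the numbers $a_1,\ldots,a_r$ are equal to 1, then $s+r-r_1\le n-1$.
So $r_1\ge k$ by \eqref{eq:k}, and we may assume that $a_1=\cdots=a_k=1$.

We first show that $u_i$ and $v_i$ have different weights for $i\le k$.
Otherwise $n$ is odd and both have weight $(n+1)/2$.
The number of the integers $a_j$, $j\ne i$, is $s-1\ge(n-1)/2$, and their sum is at most $n-2<2(s-1)$.
By Lemma~\ref{lem:subsums} (i), a product $w$ of some of the $c_j$, $j\ne i$, has weight $(n-1)/2$.
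Then $wu_i$ and $wv_i$ are invariants, so
\[
wc_i=(wu_i)v_i-(wv_i)u_i\in H.
\]
By \eqref{eq:symmetric} this contradicts $\varphi(c_1\cdots c_s)\ne0$.

Let $h=\lfloor k/2\rfloor\ge1$. For each $j\le h$ we may therefore assume that $u_{2j}$ and $v_{2j-1}$ have different weights,
after interchanging $u_{2j}$ and $v_{2j}$ (and changing the sign of $c_{2j}$) if necessary. Put
\[
\Pi_j=c_{2j-1}c_{2j}+[u_{2j-1},u_{2j}][v_{2j-1},v_{2j}].
\]
The two commutators in the second summand have weights $t_j$ and $2-t_j$, where $t_j\ne1$.
By Lemma~\ref{lem:switch} and Corollary~\ref{cor:product} the element
\[
\Pi_1\cdots\Pi_h\,c_{2h+1}\cdots c_s
\]
lies in $M_{e+2h+1}$. If $k$ is odd, then it lies in $M_{e+2h+2}$, because the factor $c_k$ has even degree.
In both cases it lies in $M_{p+1}$, so it is annihilated by $\varphi$.

Expand this element into $2^h$ products of $s$ eigenvectors from $\cL$. One of them is $c_1\cdots c_s$,
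so $\varphi$ is also nonzero on another one, which uses the second summand of some $\Pi_j$.
Its sequence of weights is zero-sum free. It remains so if, for each $j'\ne j$,
we replace the two weights coming from $\Pi_{j'}$ by their sum 2. Thus
\[
t_j,\ 2-t_j,\ \underbrace{2,\ldots,2}_{h-1},\ a_{2h+1},\ldots,a_s
\]
is zero-sum free. After the first two terms there are $m=s-h-1$ positive integers, with sum
$a_1+\cdots+a_s-2\le n-3$. By \eqref{eq:k} we have $2m\ge(n+k-1)-k-2=n-3$.
This contradicts Lemma~\ref{lem:subsums} (ii).
\end{proof}

The upper bounds now follow. We write
\[
\mu(G)=\min\{|G|,\ 2\beta(G)-2\}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a nontrivial finite group.
\begin{itemize}
\item[(i)] If $\fR$ is a weakly noetherian variety and $p,q$ are such that $\fR\subseteq\fN_{p,q}$, then
\[
\beta(G,\fR)\le2\mu(G)+p+q-3\le2|G|+p+q-3.
\]
\item[(ii)] If $\fR\subseteq\fN_p$, then
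\[
\beta(G,\fR)\le\mu(G)+p-1\le|G|+p-1.
\]
\item[(iii)] Suppose that the $\ell$th power of the commutator ideal of $F(\fR,V)$ is zero, where $\ell\ge2$.
Then the bounds in {\rm (i)} and {\rm (ii)} hold for $\beta(G,\fR,V)$ with $\beta(G)+\ell-2$ in place of $\mu(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} (i) and (iii), the hypotheses of Lemma~\ref{lem:reduction} hold with
\[
I=M_{p+1},\qquad J=M_{q+1},\qquad k=\mu(G)+p-1,\qquad k'=\mu(G)+q-1.
\]
The algebra $F(\fR,V)$ is a quotient of $T/IJ$ in case (i) and of $T/I$ in case (ii), so both assertions follow.
For (iii) use Proposition~\ref{prop:key} (ii) in the same way, with $I=M_{p+1}+M_2^\ell$ and $J=M_{q+1}+M_2^\ell$,
noting that $IJ\subseteq M_{p+1}M_{q+1}+M_2^\ell$.
\end{proof}

The lower bounds rest on the following observation. If a $G$-invariant linear form on $F=F(\fR,V)$
vanishes on $(F_+^G)^2$ but not on the component of degree $N\ge1$,
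then averaging yields an indecomposable invariant of degree $N$, and so $\beta(G,\fR)\ge N$.
We use the device of adjoining a dual module from \cite{CD1}, and triangular matrices as in Lewin \cite{Le}.

\begin{theorem}\label{thm:lower}
For every nontrivial finite group $G$ and all $p,q\ge1$,
\[
\beta(G,\fN_p)\ge\beta(G)+p-1,\qquad
\beta(G,\fN_{p,q})\ge\beta(G,\fN_p)+\beta(G,\fN_q)-1.
\]
In particular, if $G$ is cyclic, then
\[
\beta(G,\fN_p)=|G|+p-1,\qquad\beta(G,\fN_{p,q})=2|G|+p+q-3.
\]
\end{theorem}

\begin{proof}
Let $b=\beta(G)-1\ge1$. By Lemma~\ref{lem:reduction} (i) there is a $G$-module $W$ such that the component $Q$ of degree $b$
in $K[W]/K[W]_+^GK[W]$ is nonzero. Put $U=Q^*$ and $S=K[W\oplus U]$, bigraded by the degrees in $W$ and $U$.
The pairing of $Q$ and $U$ defines a nonzero $G$-invariant linear form $\lambda$ on the component of bidegree $(b,1)$.
Extend it by zero to the other components of $S$.
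If a product of two bihomogeneous elements of $S_+^G$ has bidegree $(b,1)$, then one of them lies in $K[W]_+^G$.
Hence $\lambda((S_+^G)^2)=0$.

Let $\delta$ be the derivation of $S$ acting as $1$ on $W$ and as $-b$ on $U$.
It commutes with $G$, and $\lambda\circ\delta=0$.
Let $R$ be the skew polynomial ring in a variable $t$ over $S[z]/(z^p)$, where $z$ is central and
\[
ta=at+z\delta(a),\qquad a\in S.
\]
Since $[R,R]\subseteq zR$ and $z^p=0$, we have $R\in\fN_p$. The group $G$ acts on $R$, fixing $z$ and $t$.
Every element of $R$ is uniquely a sum $\sum a_{ij}z^it^j$ with $a_{ij}\in S$, $0\le i<p$, $j\ge0$.
Define an invariant linear form $\psi$ on $R$ by sending this sum to $\lambda(a_{p-1,0})$.
Then $\psi(Rt)=0$, and $\psi(tR)=0$ because $\lambda\circ\delta=0$.

Let $V=W\oplus U\oplus Kt$ and $F=F(\fN_p,V)$, and pull $\psi$ back along the natural homomorphism $F\to R$.
Take $f,f'\in F_+^G$, homogeneous with respect to $W\oplus U$ and with respect to $t$.
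If one of them involves only $t$, then $\psi(ff')=0$ by the preceding paragraph.
Otherwise the coefficients $a_{ij}$ of their images lie in $S_+^G$.
As $\delta$ preserves $S_+^G$, the coefficients of the image of $ff'$ lie in $(S_+^G)^2$, and again $\psi(ff')=0$.
On the other hand, choose $u\in U$ and $a\in K[W]_b$ with $\lambda(ua)\ne0$. Then
\[
\psi(ut^{p-1}a)=\psi\big(ua(t+bz)^{p-1}\big)=b^{p-1}\lambda(ua)\ne0,
\]
and $ut^{p-1}a$ is the image of an element of degree $b+p$. This proves the first inequality.

For the second, put $b_1=\beta(G,\fN_p)-1$ and $b_2=\beta(G,\fN_q)-1$.
By Lemma~\ref{lem:reduction} (i) and its mirror image, there are algebras $A=F(\fN_p,V_1)$ and $A'=F(\fN_q,V_2)$
such that $A/A_+^GA$ has a nonzero component $Q_1$ of degree $b_1$,
and $A'/A'(A'_+)^G$ has a nonzero component $Q_2$ of degree $b_2$. This time put
\[
U=(Q_1\otimes Q_2)^*,\qquad B=A\otimes U\otimes A',\qquad
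R=\begin{pmatrix}A&B\\0&A'\end{pmatrix}.
\]
A commutator of length $p+1$ in $R$ has zero first column, and a commutator of length $q+1$ has zero second row.
Hence $R\in\fN_{p,q}$.

Give $U$ degree 1. The module $V=V_1\oplus U\oplus V_2$ generates $R_+=A_+\oplus B\oplus A'_+$,
so $F(\fN_{p,q},V)_+$ maps onto $R_+$. The pairing of $U$ with $Q_1\otimes Q_2$ defines an invariant linear form on $B$,
nonzero in degree $b_1+b_2+1$, which vanishes on $A_+^GB+B(A'_+)^G$.
Extended by zero to the diagonal, it vanishes on $(R_+^G)^2$.
Therefore $\beta(G,\fN_{p,q})\ge b_1+b_2+1$.

The formulas for cyclic groups follow from $\beta(G)=|G|$ and Theorem~\ref{thm:main}.
\end{proof}

The coefficient of $|G|$ can now be determined for each individual variety.

\begin{corollary}\label{cor:growth}
Let $\fR$ be weakly noetherian. Put $\kappa=1$ if $\fR$ is Lie nilpotent, and $\kappa=2$ otherwise.
There is a constant $c=c(\fR)$ such that for all $G$
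\[
\kappa\beta(G)-1\le\beta(G,\fR)\le\kappa\mu(G)+c.
\]
In particular, $\max_{|G|=n}\beta(G,\fR)=\kappa n+O(1)$.
If $\fR$ satisfies an identity $[x_1,y_1]\cdots[x_\ell,y_\ell]=0$, then $\beta(G,\fR)=\kappa\beta(G)+O(1)$ for all $G$.
\end{corollary}

\begin{proof}
The upper bounds are given by Theorem~\ref{thm:main}, and $\beta(G,\fR)\ge\beta(G)$ always holds.
By Theorem~\ref{thm:lower} we have $\beta(G,\fN_{1,1})\ge2\beta(G)-1$.
So it remains to recall why a variety not containing $\fN_{1,1}$ is Lie nilpotent.
Such a variety has a proper multilinear identity that fails in $\fN_{1,1}$ (see \cite[Chapters 4 and 5]{D}).
Modulo products of two or more commutators it has the form
\[
\sum_{i=2}^k\alpha_i[x_i,x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_k],
\]
with some $\alpha_i\ne0$. Substituting $y$ for this $x_i$ and $x$ for all other variables,
we obtain the Engel identity $[y,x,\ldots,x]=0$. By Kemer \cite{K} it implies Lie nilpotency.
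\end{proof}

The last assertion of Corollary~\ref{cor:growth} fails without its hypothesis on the commutator ideal.
This gives the negative answer to Question~\ref{question} (2).

\begin{theorem}\label{thm:example}
Let $n$ be a power of $3$ and $G=\ZZ_n\times\ZZ_3^{2n}$. Then
\[
\beta(G)=5n,\qquad\beta(G,\fN_2)\ge6n,\qquad\beta(G,\fN_{2,2})\ge12n-1.
\]
\end{theorem}

\begin{proof}
The Noether number of an abelian group is its Davenport constant \cite{Sch}.
By Olson's formula for groups of prime power order \cite{O}, it equals $1+(n-1)+2\cdot2n=5n$.
In view of Theorem~\ref{thm:lower} it remains to prove that $\beta(G,\fN_2)\ge6n$.

Let $\chi_0,\chi_1,\ldots,\chi_{2n}$ be a basis of the character group, written additively,
with $\chi_0$ of order $n$ and the others of order 3.
Let $V$ have a basis of eigenvectors $y_i,z_i$, $i=1,\ldots,2n$, with characters $\chi_i$ and $\chi_i+\chi_0$, respectively.
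Denote by $P\subseteq T_{6n}$ the span of the monomials of degree 2 in each $y_i$ and degree 1 in each $z_i$.
These monomials are invariant. Suppose that one of them is a product $ww'$ of two nontrivial invariant monomials.
For each $i$, the monomial $w$ contains either all or none of the three letters with index $i$.
The number of indices occurring in $w$ is divisible by $n$. Hence it equals $n$, which is odd.

Let $E$ be the Grassmann algebra on $\theta_1,\ldots,\theta_{2n}$. It belongs to $\fN_2$.
The units $g_i=1+\theta_i$ have central group commutators
\[
g_ig_jg_i^{-1}g_j^{-1}=1+2\theta_i\theta_j.
\]
Define $\pi:T\to E$ by $\pi(y_i)=g_i$ and $\pi(z_i)=g_i^{-2}$.
For $f\in P$ let $\psi(f)$ be the coefficient of $\theta_1\cdots\theta_{2n}$ in $\pi(f)$,
and let $\psi$ vanish on all other multihomogeneous components of $T$.
Then $\psi$ is $G$-invariant. It vanishes on $M_3$, since this ideal is multihomogeneous and $\pi(M_3)=0$.

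For $ww'$ as above, every $g_i$ has total exponent zero in $\pi(w)$.
So $\pi(w)$ is a product of elements $1\pm2\theta_i\theta_j$, where $i,j$ run over the $n$ indices occurring in $w$.
The same holds for $w'$ and the other $n$ indices.
Thus every monomial of $\pi(ww')$ contains an even number of the $\theta_i$ belonging to $w$, and $\psi(ww')=0$.
Since $T^G$ is spanned by monomials, $\psi$ vanishes on $(T_+^G)^2$. However,
\[
\pi\Big(\prod_{j=1}^ny_{2j-1}y_{2j}\,y_{2j-1}z_{2j-1}\,y_{2j}z_{2j}\Big)=\prod_{j=1}^n(1+2\theta_{2j-1}\theta_{2j}),
\]
so $\psi$ takes the value $2^n$ on this monomial of degree $6n$.
\end{proof}

Together with \eqref{eq:new2}, this shows that the upper limit of $\beta(G,\fN_2)/\beta(G)$
as $\beta(G)\to\infty$ lies between $6/5$ and $2$. We do not know its exact value.


\end{document}
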